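\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{\bf An Elementary Proof of the Sharp $L^p$ Estimates for Oscillatory Integral Operators with Polynomial Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shi and Yan on the sharp $L^p$ decay of oscillatory integral operators with homogeneous polynomial phases in $\R\times\R$, endpoints included. Van der Corput's lemma and a count of dyadic intervals replace the damped operators and Hardy spaces of the earlier proofs. For $p\neq2$ the argument applies to arbitrary polynomial phases and removes the logarithm from a uniform bilinear estimate of Phong, Stein and Sturm.
\end{abstract}

\section{Introduction}

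The subject of this paper is the operator
\begin{equation}\label{Tlambda}
T_\lambda f(x)=\int_{\R}e^{i\lambda S(x,y)}\varphi(x,y)f(y)\,dy,
\end{equation}
with a real parameter $\lambda\neq0$, an amplitude $\varphi\in C_0^\infty(\R^2)$ and a real homogeneous phase
\begin{equation}\label{phase}
S(x,y)=\sum_{k=0}^n a_kx^{n-k}y^k .
\end{equation}

On $L^2$, the decay of such operators was found by H\"ormander \cite{H} for nondegenerate phases, and by Phong and Stein for homogeneous polynomials \cite{PS94} and real-analytic phases \cite{PS97}. On $L^p$, Greenleaf and Seeger \cite{GS} treated two-sided folds, and Yang \cite{Y} treated the phases (\ref{phase}) with $a_1a_{n-1}\ne0$. The general homogeneous case was settled by Shi and Yan \cite{SY}. Suppose that $a_k\neq0$ for at least one $k$ with $1\le k\le n-1$, and let $k_{min}$ and $k_{max}$ be the least and the greatest such $k$. Our aim is a simpler proof of their main theorem.

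\begin{theorem}[\cite{SY}]\label{main}
The estimate
\begin{equation}\label{decay}
\|T_\lambda\|_{L^p\to L^p}\le C|\lambda|^{-1/n}
\end{equation}
holds for every $\varphi\in C_0^\infty(\R^2)$, with $C$ independent of $\lambda$, if and only if
$\frac{n}{n-k_{min}}\le p\le\frac{n}{n-k_{max}}$.
\end{theorem}

We also recover their second theorem, which concerns the operator without cut-off
$$T_Pf(x)=\int_\R e^{iP(x,y)}f(y)\,dy .$$

\begin{theorem}[\cite{SY}]\label{second}
Let $P(x,y)=S(x^{m_1},y^{m_2})$ with positive integers $m_1,m_2$. Then $T_P$ is bounded on $L^p$ if and only if
$$1+\frac{m_2k_{min}}{m_1(n-k_{min})}\le p\le 1+\frac{m_2k_{max}}{m_1(n-k_{max})}.$$
\end{theorem}

The difficulty lies at the endpoints. The proof in \cite{SY} places the operator in an analytic family of damped operators, with three choices of damping factor according to the form of $S''_{xy}$. It interpolates between a critical $L^2$ estimate and an estimate on a Hardy space adapted to the phase. Xiao \cite{X} extended the endpoint estimates to real-analytic phases, using resolution of singularities, the damped $L^2$ theorem of \cite{PS98} and the same kind of Hardy space. Another proof by damping estimates is due to Shi, Xu and Yan \cite{SXY}. Shi \cite{Sh} used that method to obtain bounds for weighted homogeneous phases which are uniform in the coefficients.

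An endpoint equal to $2$ takes only a few lines; see Lemma \ref{vertex}. We obtain all the other endpoints at once from the following theorem, in which homogeneity plays no part. Single points count as intervals.

\begin{theorem}\label{uniform}
Let $j\neq k$ be positive integers, $p=(j+k)/j$, and $P$ a real polynomial of degree at most $d$. Let $D\subset\R^2$ be a measurable set which meets each horizontal and each vertical line in at most $N$ intervals. If $|\partial_x^j\partial_y^kP|\ge1$ on $D$, then
\begin{equation}\label{unif}
\Big\|\int_\R e^{i\lambda P(\cdot,y)}\chi_D(\cdot,y)f(y)\,dy\Big\|_p\le C|\lambda|^{-1/(j+k)}\|f\|_p ,
\end{equation}
where $C$ depends only on $d$ and $N$.
\end{theorem}

Uniform estimates of this kind go back to Carbery, Christ and Wright \cite{CCW}. The closest result is that of Phong, Stein and Sturm \cite{PSS}, which has an additional logarithmic factor; see \S6. For general polynomials, (\ref{unif}) appears to be new.

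The proof runs as follows when $j>k$. We split the operator dyadically according to the distance from $x$ to the real parts of the zeros of $\partial_x\partial_y^kP(\cdot,y)$. Van der Corput's lemma and Young's inequality give an $L^s\to L^2$ estimate for the pieces, for every $1<s<2$. We then cut $f$ at a height which depends on the scale and on the location, and use an exponent $s<p$ for the large values and an exponent $s>p$ for the small ones. This choice of heights lets us sum over all scales without loss.

Several ingredients are borrowed. Partitions on whose sections a derivative of the phase keeps its sign are used in \cite{CCW,PSS}. The passage from a support bound and an $L^2$ bound to an $L^p$ bound in Lemma \ref{sum} is a device used by Heo, Nazarov and Seeger \cite{HNS}. The cutting of $f$ is modelled on Marcinkiewicz interpolation. Lemma \ref{packing} is a dyadic form of the weak type estimate in the classical proof of Paley's inequality \cite[Ch.~XII]{Z}, which was applied to oscillatory operators in \cite{PSaSz,SY}.

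Elementary lemmas are collected in \S2. The oscillatory estimate is proved in \S3, and Theorem \ref{uniform} in \S4. We deduce Theorem \ref{main} in \S5 and give two applications, including Theorem \ref{second}, in \S6. Operators are applied to bounded measurable functions of compact support and extended by density. We write $s'$ for the exponent conjugate to $s$. In \S\S3--4 the positive constants $C,c$ depend only on $d$, $N$ and $s$.

\section{Some Basic Lemmas}

The only fact about oscillatory integrals that we quote is van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St}, in the following form. (For $m=1$, first divide $E$ into at most $d$ intervals on which $g'$ is monotone.)

\begin{lemma}\label{vdc}
Let $g$ be a real polynomial of degree at most $d$, and let $m\ge1$. If $|g^{(m)}|\ge\mu>0$ on a bounded interval $E$, then $|\int_Ee^{ig(x)}dx|\le C_d\,\mu^{-1/m}$.
\end{lemma}

Next come three standard properties of polynomials. The first is known as Thom's lemma.

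\begin{lemma}\label{poly}
Let $g$ be a real polynomial of degree at most $d$, and let $m\geq0$.
\begin{itemize}
\item[\rm(i)] The set on which $g,g',\dots,g^{(d)}$ have prescribed signs in $\{-,0,+\}$ is an interval or is empty.
\item[\rm(ii)] If $g$ has constant sign between $y$ and $z$, then $|\int_z^yg|\ge c_d|y-z|^{m+1}|g^{(m)}(z)|$.
\item[\rm(iii)] If all complex zeros of $g$ are at distance at least $\delta>0$ from $x$, then $|g(x)|\ge c_d\,\delta^m|g^{(m)}(x)|$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), impose the conditions in decreasing order of the derivatives. On an interval where $g^{(l+1)}$ has a fixed sign, $g^{(l)}$ is monotone, so the next condition selects a subinterval. For (ii), put $h(u)=g(z+u(y-z))$. Then $|h^{(m)}(0)|\le C_d\int_0^1|h|$, since the polynomials of degree at most $d$ form a finite-dimensional space. For (iii), Leibniz's rule shows that $g^{(m)}(x)/g(x)$ is a sum of at most $d^m$ products of $m$ factors $(x-\zeta)^{-1}$ with $g(\zeta)=0$.
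\end{proof}

A dyadic interval is an interval $[lr,(l+1)r)$ with $l\in\mathbb Z$ and $r\in2^{\mathbb Z}$. We denote by $aI$ the interval concentric with $I$ of length $a|I|$.

\begin{lemma}\label{packing}
Let $\gamma>0$, let $\nu$ be a finite Borel measure on $\R$, and let $\mathcal G$ be a finite family of dyadic intervals with $\nu(I)\ge|I|^{-\gamma}$ for all $I\in\mathcal G$. Then
$$\sum_{I\in\mathcal G}|I|^{-\gamma}\le\frac{\nu(\R)}{1-2^{-\gamma}}.$$
\end{lemma}

\begin{proof}
The minimal members of $\mathcal G$ are disjoint, and every member contains one of them. For a minimal member $I$, the sum of $|J|^{-\gamma}$ over all dyadic $J\supset I$ equals $|I|^{-\gamma}/(1-2^{-\gamma})\le\nu(I)/(1-2^{-\gamma})$. Add these inequalities.
\end{proof}

\section{The Oscillatory Estimate}

In proving Theorem \ref{uniform} we may assume that $\lambda=1$, by dilating both variables by the factor $|\lambda|^{-1/(j+k)}$ and absorbing $\lambda$ into $P$. We may also assume that $j>k$, because transposition exchanges $j$ with $k$ and $p$ with $p'$. We make these assumptions in this section and the next, and we take $D$ nonempty. Thus $j\ge2$ and
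$$\gamma:=j/k>1,\qquad p=1+1/\gamma\in(1,2).$$

\begin{lemma}\label{partition}
Up to a null set, $D$ is a disjoint union of at most $C$ measurable sets $\Omega$ with the following properties. Each horizontal section of $\Omega$ is a union of at most $C$ intervals, and there is a Borel function $\psi:\R\to\R$ such that $x\neq\psi(y)$ on $\Omega$ and
\begin{equation}\label{lower}
|\partial_xP(x,y)-\partial_xP(x,z)|\ge c\,|y-z|^k\,|x-\psi(z)|^{j-1}
\end{equation}
whenever $(x,y),(x,z)\in\Omega$.
\end{lemma}

\begin{proof}
Put $H=\partial_x\partial_yP$ and $G=\partial_y^{k-1}H$. Since $|\partial_x^{j-1}G|\ge1$ on $D$, the degree $q$ of $G$ in $x$ is positive. Discard the finitely many $y$ at which the coefficient of $x^q$ vanishes. For the other $y$, let $\psi_1(y)\le\dots\le\psi_q(y)$ be the real parts of the complex zeros of $G(\cdot,y)$. These functions are continuous, and we extend them by zero to the discarded points. Discard also the curves $x=\psi_l(y)$.

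Classify the remaining points $(x,y)\in D$ by the signs of $H,\partial_yH,\dots,\partial_y^dH$ and by the first index $l$ which minimizes $|x-\psi_l(y)|$. Let $\Omega$ be one of the classes, and put $\psi=\psi_l$. For fixed $y$, the sign conditions define at most $C$ intervals and the condition on $l$ defines at most one. This proves the assertion about sections.

If $(x,y),(x,z)\in\Omega$, then $H(x,\cdot)$ has constant sign between $y$ and $z$ by Lemma \ref{poly}(i). Applying (ii) to $H(x,\cdot)$ and then (iii) to $G(\cdot,z)$, we find
$$\Big|\int_z^yH(x,t)\,dt\Big|\ge c|y-z|^k|G(x,z)|\ge c|y-z|^k|x-\psi(z)|^{j-1}|\partial_x^{j-1}G(x,z)|.$$
The last factor is at least $1$, and (\ref{lower}) follows.
\end{proof}

For example, when $k=1$ and $j=n-1$, the phase $x^{n-1}y$ gives $\psi=0$ and the phase $(x-y)^n$ gives $\psi(y)=y$. These two phases are treated by different methods in \cite{SY,X}. We shall not need to distinguish them.

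Fix one pair $\Omega,\psi$. For $r\in2^{\mathbb Z}$ define
$$U_rf(x)=\int_{\{y:\ r\le|x-\psi(y)|<2r\}}e^{iP(x,y)}\chi_\Omega(x,y)f(y)\,dy .$$

\begin{lemma}\label{bilinear}
If $1<s<2$ and $r\le R$, then
$$|\langle U_rf,U_Rg\rangle|\le C\,r\,(rR)^{-\gamma/s'}\|f\|_s\|g\|_s .$$
\end{lemma}

\begin{proof}
The inner product equals $\iint K(y,z)f(y)\overline{g(z)}\,dy\,dz$, where
$$K(y,z)=\int_Ee^{i(P(x,y)-P(x,z))}dx$$
and $E$ is the set of $x$ such that $(x,y),(x,z)\in\Omega$, $r\le|x-\psi(y)|<2r$ and $R\le|x-\psi(z)|<2R$. This set has measure at most $2r$ and consists of at most $C$ intervals. By (\ref{lower}) and Lemma \ref{vdc} with $m=1$,
$$|K(y,z)|\le C\min\{r,\;R^{1-j}|y-z|^{-k}\}.$$
Put $\ell=(rR)^{-\gamma/2}$ and $w(u)=\min\{1,|u|^{-k}\}$. Since $j\ge2$ and $r\le R$, we have $R^{1-j}\le r(rR)^{-j/2}=r\ell^k$. Hence $|K(y,z)|\le Cr\,w((y-z)/\ell)$. As $s'/2>1$, the function $w(\cdot/\ell)$ belongs to $L^{s'/2}$, with norm $C\ell^{2/s'}=C(rR)^{-\gamma/s'}$. Young's inequality finishes the proof.
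\end{proof}

\section{Proof of Theorem \ref{uniform}}

For a dyadic interval $I$ let $Y_I=\psi^{-1}(I)$. We first estimate a sum of localized pieces.

\begin{lemma}\label{sum}
Let $1<s<2$ and let $\mathcal F$ be a finite family of dyadic intervals. Suppose that, for $I\in\mathcal F$, the function $f_I$ vanishes outside $Y_I$ and $\|f_I\|_s\le c_I|I|^{\gamma/s'}$. Then
$$\Big\|\sum_{I\in\mathcal F}U_{|I|}f_I\Big\|_p^p\le C\sum_{I\in\mathcal F}|I|\,c_I^p .$$
\end{lemma}

\begin{proof}
All sums below run over members of $\mathcal F$. The function $b_I=U_{|I|}f_I$ vanishes outside $5I$. We begin by showing that
\begin{equation}\label{L2}
\Big\|\sum_Ib_I\Big\|_2^2\le C\sum_I|I|\,c_I^2 .
\end{equation}
Write $B_r=\sum_{|I|=r}b_I$ and $A_r=\sum_{|I|=r}r\,c_I^2$. Let $r\le R$ and $|J|=R$. An interval $I$ of length $r$ contributes to $\langle B_r,b_J\rangle$ only if $I\subset11J$. There are at most $11R/r$ such intervals, and their sets $Y_I$ are disjoint. Lemma \ref{bilinear}, applied to the sum of the corresponding $f_I$ and to $f_J$, and then H\"older's inequality give
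\begin{align*}
|\langle B_r,b_J\rangle|
&\le C\,r\,c_J\Big(\sum_{|I|=r,\ I\subset11J}c_I^s\Big)^{1/s}\\
&\le C\,r\Big(\frac Rr\Big)^{\frac1s-\frac12}c_J\Big(\sum_{|I|=r,\ I\subset11J}c_I^2\Big)^{1/2}\\
&=C\Big(\frac rR\Big)^{1/s'}\big(R\,c_J^2\big)^{1/2}\Big(\sum_{|I|=r,\ I\subset11J}r\,c_I^2\Big)^{1/2}.
\end{align*}
Each $I$ lies in $11J$ for at most $11$ intervals $J$ of length $R$. Summing over $J$, we get
$$|\langle B_r,B_R\rangle|\le C(r/R)^{1/s'}(A_r+A_R).$$
Summing over dyadic $r\le R$ proves (\ref{L2}).

Now let $F=\sum_Ib_I$ and $t>0$. Outside the union of the intervals $5I$ with $c_I>t$, the function $F$ equals $\sum_{c_I\le t}b_I$. By Chebyshev's inequality and (\ref{L2}) for this subfamily,
$$|\{|F|>t\}|\le5\sum_{c_I>t}|I|+\frac C{t^2}\sum_{c_I\le t}|I|\,c_I^2 .$$
Multiply by $pt^{p-1}$ and integrate over $t>0$. Since $p<2$, both terms give at most $C\sum_I|I|c_I^p$.
\end{proof}

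\begin{proof}[Proof of Theorem \ref{uniform}]
By Lemma \ref{partition} we may replace $D$ by $\Omega$. For each $(x,y)\in\Omega$ there is exactly one dyadic interval $I$ with $y\in Y_I$ and $|I|\le|x-\psi(y)|<2|I|$. Hence, by dominated convergence,
$$\int_\R e^{iP(x,y)}\chi_\Omega(x,y)f(y)\,dy=\sum_IU_{|I|}(f\chi_{Y_I})(x).$$
By Fatou's lemma, it suffices to bound the sum over a finite family $\mathcal F$, uniformly in $\mathcal F$. We omit the intervals for which $f=0$ almost everywhere on $Y_I$.

Take $s_0=(1+p)/2$ and $s_1=(2+p)/2$, so that $1<s_0<p<s_1<2$, and put $\Phi(u)=\min\{u^{s_0},u^{s_1}\}$. Then
\begin{equation}\label{Phi}
\int_0^\infty t^{p-1}\Phi(u/t)\,dt=\Big(\frac1{p-s_0}+\frac1{s_1-p}\Big)u^p,\qquad u\ge0 .
\end{equation}
For $I\in\mathcal F$ define the height $h_I>0$ by
\begin{equation}\label{height}
\int_{Y_I}\Phi\big(|f(y)|/h_I\big)\,dy=|I|^{-\gamma}.
\end{equation}
This is possible because the left side decreases continuously from $\infty$ to $0$ as $h_I$ increases. Write $f\chi_{Y_I}=f_I^0+f_I^1$, where $f_I^0$ is the part on which $|f|>h_I$. Since $\Phi(u)=u^{s_0}$ for $u>1$ and $\Phi(u)=u^{s_1}$ for $u\le1$, (\ref{height}) implies
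$$\|f_I^l\|_{s_l}\le h_I|I|^{-\gamma/s_l}=c_I|I|^{\gamma/s_l'}\quad(l=0,1),\qquad\text{where }c_I=h_I|I|^{-\gamma}.$$
Apply Lemma \ref{sum} once with $s_0$ and once with $s_1$. As $1-\gamma p=-\gamma$, we obtain
\begin{equation}\label{reduced}
\Big\|\sum_{I\in\mathcal F}U_{|I|}(f\chi_{Y_I})\Big\|_p^p\le C\sum_{I\in\mathcal F}|I|^{-\gamma}h_I^p
=Cp\int_0^\infty t^{p-1}\sum_{I\in\mathcal F,\ h_I>t}|I|^{-\gamma}\,dt .
\end{equation}

For fixed $t>0$ consider the measure $\nu(A)=\int_{\psi^{-1}(A)}\Phi(|f|/t)\,dy$. If $h_I>t$, then $\nu(I)\ge|I|^{-\gamma}$ by (\ref{height}). Lemma \ref{packing} therefore gives
$$\sum_{I\in\mathcal F,\ h_I>t}|I|^{-\gamma}\le C\int_\R\Phi\big(|f(y)|/t\big)\,dy .$$
By (\ref{Phi}), the right side of (\ref{reduced}) is at most $C\|f\|_p^p$.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on constants may depend on the phase and the amplitude. The next lemma covers both endpoints. Its case $j=k$ is the easy case of \cite[\S6]{SY}, and we use the same argument for it.

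\begin{lemma}\label{vertex}
Let $P(x,y)=ax^jy^k+Q(x,y)$ be a real polynomial with $a\ne0$ and $j,k\ge1$. If $Q$ has degree less than $j$ in $x$, or degree less than $k$ in $y$, then $T_P$ is bounded on $L^{(j+k)/j}$.
\end{lemma}

\begin{proof}
In either case $\partial_x^j\partial_y^kP=a\,j!\,k!$. If $j\ne k$, apply Theorem \ref{uniform} to $P/a$ with $\lambda=a$ and $D=\R^2$.

Let $j=k$. By transposition we may assume that $Q$ has degree less than $k$ in $x$. If $k=1$, then $Q$ depends only on $y$, and the assertion is Plancherel's theorem. If $k\ge2$, the $k$-th derivative in $x$ of $P(x,y)-P(x,z)$ is $a\,k!\,(y^k-z^k)$. For every $L>0$, Lemma \ref{vdc}, the substitution $z=uy$ and the Cauchy--Schwarz inequality give
\begin{align*}
\int_{-L}^L|T_Pf|^2dx&\le C\iint\frac{|f(y)f(z)|}{|y^k-z^k|^{1/k}}\,dy\,dz
=C\iint\frac{|f(y)f(uy)|}{|1-u^k|^{1/k}}\,dy\,du\\
&\le C\|f\|_2^2\int_\R\frac{du}{|1-u^k|^{1/k}|u|^{1/2}} .
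\end{align*}
The last integral is finite, and $C$ does not depend on $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The terms $a_0x^n$ and $a_ny^n$ do not affect operator norms, so we assume $a_0=a_n=0$.

\emph{Sufficiency.} The monomial of $S$ with $k=k_{min}$ has higher degree in $x$ than all the others, and the monomial with $k=k_{max}$ has higher degree in $y$ than all the others. By Lemma \ref{vertex}, $T_S$ is bounded on $L^p$ for $p=n/(n-k_{min})$ and $p=n/(n-k_{max})$. By the Riesz--Thorin theorem it is bounded for all $p$ in between. A dilation, together with complex conjugation if $\lambda<0$, gives
$$\|T_{\lambda S}\|_{L^p\to L^p}=|\lambda|^{-1/n}\|T_S\|_{L^p\to L^p}.$$
Insert $\varphi(x,y)=\iint\widehat\varphi(\xi,\eta)e^{2\pi ix\xi}e^{2\pi iy\eta}d\xi\,d\eta$ into (\ref{Tlambda}). Minkowski's inequality yields $\|T_\lambda\|_{L^p\to L^p}\le\|\widehat\varphi\|_1\|T_{\lambda S}\|_{L^p\to L^p}$, which proves (\ref{decay}).

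\emph{Necessity.} We use the usual test on rectangles. Suppose that the kernel of an integral operator $V$ has real part at least $1/2$ on $[0,a]\times[0,b]$. Applying $V$ to $\chi_{[0,b]}$ shows that
\begin{equation}\label{box}
\|V\|_{L^p\to L^p}\ge\tfrac12\,a^{1/p}\,b^{1/p'} .
\end{equation}
Choose $\varphi=1$ on $[0,1]^2$, put $M=\sum_k|a_k|$, and let $0<\delta<1$. If $\lambda=\delta^{-k_{min}}/M$, then $|\lambda S|\le1$ on $[0,1]\times[0,\delta]$. Since $\cos1>1/2$, (\ref{box}) and (\ref{decay}) give $\delta^{1/p'}\le C\delta^{k_{min}/n}$. Likewise, $\lambda=\delta^{-(n-k_{max})}/M$ and the rectangle $[0,\delta]\times[0,1]$ give $\delta^{1/p}\le C\delta^{(n-k_{max})/n}$. Letting $\delta\to0$, we obtain $1/p'\ge k_{min}/n$ and $1/p\ge(n-k_{max})/n$. This is the stated range.
\end{proof}

\section{Applications}

The first application is to the phases $S(x^{m_1},y^{m_2})$, to which Lemma \ref{vertex} applies directly.

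\begin{proof}[Proof of Theorem \ref{second}]
Assume again that $a_0=a_n=0$. Let $x^{j_0}y^{k_0}$ and $x^{j_1}y^{k_1}$ be the monomials of $P$ which come from $k_{min}$ and $k_{max}$. The stated range is $1+k_0/j_0\le p\le1+k_1/j_1$, and boundedness there follows from Lemma \ref{vertex} and the Riesz--Thorin theorem.

Conversely, let $T_P$ be bounded on $L^p$. Every monomial $x^jy^k$ of $P$ satisfies $k_0/j_0\le k/j\le k_1/j_1$. Hence, for a small fixed $\varepsilon>0$, we have $|P|\le1$ on $[0,t^{k_0}]\times[0,\varepsilon t^{-j_0}]$ for $t\ge1$, and on $[0,t^{k_1}]\times[0,\varepsilon t^{-j_1}]$ for $0<t\le1$. Apply (\ref{box}), and let $t\to\infty$ in the first case and $t\to0$ in the second. We obtain $k_0/p\le j_0/p'$ and $k_1/p\ge j_1/p'$, as required.
\end{proof}

The second application concerns an arbitrary real polynomial $P$ of degree at most $d$ and the set
$$D=\{(x,y)\in[0,1]^2:\ |\partial_x^j\partial_y^kP(x,y)|\ge1\},\qquad j,k\ge1 .$$
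For this set, the bilinear case of the theorem of Phong, Stein and Sturm \cite{PSS} is (\ref{unif}) with an extra factor $\log^{3/2}(2+|\lambda|)$. Shi \cite{Sh} removed the logarithm for weighted homogeneous phases and smooth cut-offs. The number of intervals in a horizontal or vertical section of $D$ is bounded in terms of $d$. Theorem \ref{uniform} therefore removes the logarithm for every polynomial $P$ when $j\neq k$, with a constant depending only on $d$.

\end{document}
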